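\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}

\title{Exact convergence conditions for the block Gibbs sampler and PX-DA algorithms for Bayesian probit linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains for the Bayesian probit linear mixed model with a flat prior on the regression coefficients and proper or improper gamma priors on the precision parameters. Wang and Roy (2018) proved geometric ergodicity of a two-block Gibbs sampler and of its Haar parameter expansion (PX-DA) under conditions on the design, the responses and the prior. We prove that the Haar PX-DA algorithm is geometrically ergodic whenever the posterior is proper, and that the same is true of the PX-DA algorithm with any nondegenerate working prior. The block Gibbs sampler is the only exception in this family. It is geometrically ergodic if and only if the posterior is proper and the data are not separated by the combined fixed and random effects design. For separated data we determine the exact order of its total variation distance from the posterior, including the logarithmic factor, for every starting value.
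\end{abstract}

\noindent\textbf{\textit{key words:}} Data augmentation, Geometric ergodicity, GLMM, Haar PX-DA algorithm, Polynomial ergodicity, Separation, Spectral gap

\section{Introduction}

Binary responses that are clustered, or cross-classified by several factors, are often analyzed with the probit linear mixed model. Let $X$ be an $n\times p$ matrix with rows $x_i^T$. Let $Z=(Z_1,\dots,Z_r)$ be an $n\times q$ matrix with rows $z_i^T$, where $Z_j$ has $q_j$ columns. With fixed effects $\beta$, random effects $u=(u_1^T,\dots,u_r^T)^T$ and precisions $\tau=(\tau_1,\dots,\tau_r)$, the model is
\[
Y_i\mid\beta,u,\tau\overset{\rm ind}{\sim}\mathrm{Bern}\big(\Phi(x_i^T\beta+z_i^Tu)\big),\qquad
u_j\mid\beta,\tau\overset{\rm ind}{\sim}N(0,\tau_j^{-1}I_{q_j}).
\]
Here $\Phi$ is the standard normal distribution function, and $\phi$ will denote its density. We use the prior
\[
\pi(\beta,\tau)\propto\prod_{j=1}^r\tau_j^{a_j-1}e^{-b_j\tau_j}.
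\]
We assume throughout that $b_j\ge0$ and $\alpha_j:=q_j+2a_j>0$, since otherwise the integral over $\tau_j$ already makes the posterior improper.

The posterior is usually explored with the data augmentation (DA) scheme of \citet{ac}. Geometric ergodicity of the resulting Markov chain matters in practice, because it yields central limit theorems (CLTs) and hence valid Monte Carlo standard errors. For probit regression without random effects it was proved by \citet{rh} and \citet{ck}, and quantitative bounds were given by \citet{qh} and \citet{az}. Those posteriors are log-concave, a property that is lost when variance components are unknown. Sufficient conditions for geometric ergodicity in linear mixed models appear in \citet{roh}, \citet{ah} and \citet{dh}, and for logistic mixed models in \citet{rr21}.

The work closest to ours is \citet{wr}. They constructed a two-block Gibbs sampler for the model above and proved its geometric ergodicity in two situations. In the first, $(X,Z)$ has full column rank. In the second, $X$ contains an intercept, the $Z_j$ are incidence matrices, deleting one column from each gives full rank, and an inequality involving gamma functions holds. Both results require that the data not be separated by $(X,Z)$. This requirement fails in a random intercept model as soon as one group has all its responses equal. Wang and Roy also gave a Haar parameter expanded (PX-DA) version of their sampler, in the sense of \citet{lw} and \citet{hm}. They deduced its geometric ergodicity from that of the Gibbs sampler, and so under the same conditions. We know of no weaker conditions for either algorithm.

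The best possible statement would be that these chains are geometrically ergodic whenever the posterior is proper. Our first and main contribution is to prove this for the Haar PX-DA algorithm, and for every PX-DA algorithm whose working prior is not a point mass (Theorem~\ref{thm:px}). Our second contribution is a necessary and sufficient condition for the block Gibbs sampler (Theorem~\ref{thm:bg}). The rank and gamma function conditions of \citet{wr} can be replaced by posterior propriety, but the absence of separation is necessary. Our third contribution is the exact polynomial rate of the block Gibbs sampler in all remaining cases (Theorem~\ref{thm:rate}). For separated data, therefore, the single extra gamma draw of the Haar algorithm turns polynomial convergence into geometric convergence.

Section~\ref{sec:post} describes the posterior and its tails, and section~\ref{sec:alg} defines the algorithms. Section~\ref{sec:ge} contains the results on geometric ergodicity, section~\ref{sec:rate} treats the block Gibbs sampler under separation, and section~\ref{sec:disc} is a discussion. The proofs are in the appendices.

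Inequalities between vectors are coordinatewise. The letters $c$ and $C$ denote positive constants that may depend on the data and the prior and may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$. From now on $\pi$ denotes posterior densities, and conditioning on the observed responses $y$ is suppressed.

\section{Propriety and tails of the posterior distribution}\label{sec:post}

Put $\eta=(\beta^T,u^T)^T$, and let $W$ be the \emph{signed} design matrix with rows $w_i^T=(2y_i-1)(x_i^T,z_i^T)$. Integrating out $\tau$ gives
\begin{equation}\label{eq:post}
\pi(\eta)\propto\prod_{i=1}^n\Phi(w_i^T\eta)\prod_{j=1}^r\rho_j(\eta)^{-\alpha_j},
\qquad \rho_j(\eta)=(2b_j+\|u_j\|^2)^{1/2}.
\end{equation}
Our state space is $\X=\{\eta:\rho_j(\eta)>0\text{ for all }j\}$, whose complement is a null set. When \eqref{eq:post} is integrable, $\Pi$ denotes the corresponding probability measure.

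For $S\subseteq\{1,\dots,r\}$, define a polyhedral cone and a number by
\[
\cC_S=\{\eta\in\R^{p+q}:W\eta\ge0,\ u_j=0\text{ for }j\notin S\},\qquad
\Delta(S)=\sum_{j\in S}\alpha_j-\dim\cC_S .
\]
The dimension, which is that of the linear span, can be found by linear programming. Let $Z_S$ consist of the blocks $Z_j$ with $j\in S$. We call $S$ \emph{separating} if $W\eta\ne0$ for some $\eta\in\cC_S$, that is, if $(X,Z_S)$ separates the data completely or quasi-completely. By Stiemke's theorem of the alternative, no set is separating if and only if
\begin{itemize}
\item[(O)] there is a vector $e>0$ with $W^Te=0$.
\end{itemize}
This overlap condition is (A2) of \citet{wr}, and in their second situation it is equivalent to their (B4).

If (O) fails, let $\kappa=\min\{\Delta(S):S\text{ separating}\}$. Let $\ell$ be the largest length of a chain $S_1\subsetneq\dots\subsetneq S_\ell$ of separating sets that all attain this minimum, and put
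\[
\psi(R)=(1+R)^{-\kappa}\{\log(2+R)\}^{\ell-1},\qquad R\ge0.
\]
Our convergence proofs use the following description of the posterior.

\begin{proposition}\label{prop}
The posterior is proper if and only if
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $b_j>0$ or $a_j<0$, for each $j$;
\item $\cC_\emptyset=\{0\}$;
\item $\Delta(S)>0$ for every nonempty $S$.
\end{enumerate}
If these hold and {\rm(O)} fails, then $\Pi(\|W\eta\|\ge R)\asymp\psi(R)$ for $R\ge0$.
\end{proposition}

The proof is in Appendix~\ref{app:prop}. Polyhedral cones were used to study propriety in binary mixed models by \citet{nm}, and further conditions were given by \citet{csx}, \citet{wr} and \citet{rr23}. For posterior moments and tails under separation without random effects, see \citet{glm} and the preprint arXiv:2612.22195.

Under (O), the cone $\cC_S$ is the null space of $(X,Z_S)$, padded with zeros. Then (P2) says that $\rank X=p$, and
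\begin{equation}\label{eq:DeltaO}
\Delta(S)=2\sum_{j\in S}a_j+\rank(X,Z_S)-p.
\end{equation}

\begin{example}\label{ex:one}
Take $X=1_n$ and one random intercept for each of $q$ nonempty groups. Suppose that both outcomes occur in the data, and that $k$ of the groups are mixed, meaning that they contain both outcomes. Then $\dim\cC_{\{1\}}=1+q-k$. Given (P1), the posterior is proper if and only if $2a_1+k>1$. Condition (O) holds if and only if $k=q$. Otherwise $\kappa=2a_1+k-1$ and $\ell=1$.
\end{example}

\begin{example}\label{ex:nest}
Take $X=1_n$ and random intercepts for $q_1\ge2$ groups and for $q_2$ subgroups nested in them. Suppose that all groups and exactly $k$ subgroups are mixed, where $2\le k<q_2$. Let $a_1=a_2=0$ and $b_1,b_2>0$. Then $\Delta(\{1\})=q_1-1$ and $\Delta(\{2\})=\Delta(\{1,2\})=k-1$, so the posterior is proper. The separating sets are $\{2\}$ and $\{1,2\}$, which gives $\kappa=k-1$ and $\ell=2$.
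\end{example}

\section{The two-block Gibbs sampler and its PX-DA versions}\label{sec:alg}

Let $v_i$ be the latent variable of \citet{ac} multiplied by $2y_i-1$. The augmented posterior is
\[
\pi(\eta,v,\tau)\propto e^{-\|v-W\eta\|^2/2}\,1\{v>0\}\prod_{j=1}^r\tau_j^{\alpha_j/2-1}e^{-\tau_j\rho_j(\eta)^2/2}.
\]
Define the following matrices, which depend on $\tau$:
\[
D=\mathrm{diag}(0_{p\times p},\tau_1I_{q_1},\dots,\tau_rI_{q_r}),\qquad
\Sigma=W^TW+D,\qquad M=I-W\Sigma^{-1}W^T.
\]
The matrix $\Sigma$ is invertible when $\rank X=p$. We have $0\preceq M\preceq I$ and
\begin{equation}\label{eq:M}
\pi(v\mid\tau)\propto e^{-v^TMv/2}\,1\{v>0\},\qquad
v^TMv=\min_\eta\{\|v-W\eta\|^2+\eta^TD\eta\}.
\end{equation}
Under (P2), this minimum is positive for every nonzero $v\ge0$. Gamma distributions below are parametrized by shape and rate.

\begin{algo}[One iteration of the block Gibbs sampler, from the state $\eta$]\label{alg:bg}\
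\begin{enumerate}
\item Independently draw each $\tau_j$ from $\mathrm{Gamma}(\alpha_j/2,\rho_j(\eta)^2/2)$ and each $v_i$ from $N(w_i^T\eta,1)$ truncated to $(0,\infty)$.
\item Draw the new state from $N(\Sigma^{-1}W^Tv,\Sigma^{-1})$.
\end{enumerate}
\end{algo}

Parameter expansion, or marginal augmentation \citep{lw,mv}, rescales $v$ between these two steps. A \emph{working prior} is a probability measure $\nu$ on $(0,\infty)$.

\begin{algo}[PX-DA]\label{alg:px}
Insert one of the following moves between the steps of Algorithm~\ref{alg:bg}.
\begin{itemize}
\item \emph{Working prior $\nu$.} Draw $g\sim\nu$. Draw $g'$ from the distribution proportional to $(g')^{-n}\exp\{-(g/g')^2v^TMv/2\}\,\nu(dg')$. Replace $v$ by $(g/g')v$.
\item \emph{Haar.} Draw $g^2\sim\mathrm{Gamma}(n/2,v^TMv/2)$ with $g>0$. Replace $v$ by $gv$.
\end{itemize}
\end{algo}

Algorithm~\ref{alg:bg} and the Haar algorithm are the two algorithms of \citet{wr}. If $\nu$ is a point mass, Algorithm~\ref{alg:px} reduces to Algorithm~\ref{alg:bg}.

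Each of these algorithms is a DA algorithm \citep{hm}: it draws a latent variable $\omega$ given $\eta$, and then $\eta$ given $\omega$. For Algorithm~\ref{alg:bg}, $\omega=(v,\tau)$. For a working prior, $\omega=(gv,\tau)$, where $g\sim\nu$ is independent of $(\eta,v,\tau)$. For the Haar algorithm, $\omega=(v/\|v\|,\tau)$. Indeed, by \eqref{eq:M}, the inserted move draws $v$ from its conditional distribution given $\omega$.

The Markov operator $f\mapsto E[E\{f(\eta)\mid\omega\}\mid\eta]$ of a DA algorithm is self-adjoint on $L^2(\Pi)$, with spectrum in $[0,1]$. Its norm on functions of mean zero is $1-\gap(\omega)$, where
\[
\gap(\omega)=\inf_{f:\,0<\Var f<\infty}\frac{E\Var\{f(\eta)\mid\omega\}}{\Var f(\eta)}.
\]
This norm is the squared maximal correlation of $\eta$ and $\omega$ \citep{lwk}. Conditioning on less increases the expected conditional variance, so
\begin{equation}\label{eq:order}
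\gap(v,\tau)\le\gap(gv,\tau)\le\gap(v/\|v\|,\tau)\le\gap(\tau).
\end{equation}

\section{Geometric ergodicity}\label{sec:ge}

Write $K$ for the transition function of the $\eta$-chain of Algorithm~\ref{alg:bg}, and $k(\cdot\mid\eta)$ for the density of $K(\eta,\cdot)$. A chain with transition function $P$ is geometrically ergodic if there are $t<1$ and a finite function $J$ such that
\[
\|P^m(\eta,\cdot)-\Pi\|_{\rm TV}\le J(\eta)t^m\qquad\text{for all }\eta\in\X,\ m\ge1.
\]
The distance to stationarity of the joint $(\eta,v,\tau)$-chain at time $m$ lies between the distances of the $\eta$-chain at times $m$ and $m-1$. Thus all rates below apply to the joint chain as well. Propriety is necessary for geometric ergodicity, because with an improper posterior these chains have no invariant probability measure \citep{hc}. For the PX-DA algorithms it is also sufficient.

\begin{theorem}\label{thm:px}
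Suppose that the posterior is proper. Then the Haar PX-DA algorithm has a positive spectral gap and is geometrically ergodic. The same holds for the PX-DA algorithm with any working prior that is not a point mass.
\end{theorem}

Theorem~\ref{thm:px} is proved in Appendix~\ref{app:px}. We do not use a drift function. Instead, we move each remote state inward by shrinking its large linear predictors and large random effects while keeping the small ones fixed. Propriety forces this move to gain posterior mass. The move differs from a pure rescaling by a bounded amount, so the PX-DA chain can imitate it.

Reversing the usual order of deduction, we obtain the result for the Gibbs sampler from the result for its expansion.

\begin{theorem}\label{thm:bg}
The block Gibbs sampler is geometrically ergodic if and only if the posterior is proper and {\rm(O)} holds. Equivalently, it is geometrically ergodic if and only if
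\begin{enumerate}[label={\rm(\arabic*)}]
\item $b_j>0$ or $a_j<0$, for each $j$;
\item $\rank X=p$ and {\rm(O)} holds;
\item $2\sum_{j\in S}a_j+\rank(X,Z_S)>p$ for every nonempty $S\subseteq\{1,\dots,r\}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:bg}.

\begin{remark}
With proper gamma priors, conditions (1) and (3) follow from $\rank X=p$, whatever the rank of $Z$. Nested designs, which satisfy neither rank assumption of \citet{wr}, are therefore covered.
\end{remark}

\begin{remark}
Theorem~\ref{thm:bg} also gives new cases in the two-way model treated by \citet{wr}. Take a $3\times3$ table with one observation per cell and ones exactly on the diagonal. Use an intercept, random row and column effects, and flat priors on the two standard deviations, so that $a_j=-1/2$ and $b_j=0$. Condition (O) holds with $e$ equal to $2$ on the diagonal and $1$ elsewhere, and (1)--(3) all hold. The gamma function condition in their Theorem~3 requires $2E(\chi^2_2)^{-s}<1$ for some $s\in(0,1)$. This is impossible, since the left side is at least $2^{1-s}$ by Jensen's inequality.
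\end{remark}

\section{Convergence rate of the block Gibbs sampler under separation}\label{sec:rate}

When (O) fails, $W\eta$ has a polynomial posterior tail, while Algorithm~\ref{alg:bg} typically changes it by an amount of order one. Random walk behavior of Gibbs samplers in the tails was analyzed for other hierarchical models by \citet{pr}. Slow mixing under separation was observed for logistic regression with Cauchy priors by \citet{glm}. In our model the distance from the posterior after $m$ steps has the same order as the posterior probability that $\|W\eta\|$ exceeds $\sqrt m$.

\begin{theorem}\label{thm:rate}
Suppose that the posterior is proper and {\rm(O)} fails. For every $\eta\in\X$ there are constants $0<c_\eta\le C_\eta<\infty$ such that, for all $m\ge2$,
\[
c_\eta\,\frac{(\log m)^{\ell-1}}{m^{\kappa/2}}\le\|K^m(\eta,\cdot)-\Pi\|_{\rm TV}\le C_\eta\,\frac{(\log m)^{\ell-1}}{m^{\kappa/2}}.
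\]
\end{theorem}

In Example~\ref{ex:one} with $k<q$, the rate is $m^{-a_1-(k-1)/2}$. In Example~\ref{ex:nest} it is $m^{-(k-1)/2}\log m$.

Let $\bar h_m$ be the average of $h(\eta)$ over $m$ iterations. We say that a CLT holds for $h$ if $\sqrt m(\bar h_m-\int h\,d\Pi)$ has a normal limit. For the geometrically ergodic chains of section~\ref{sec:ge}, which are reversible, a CLT holds for every $h\in L^2(\Pi)$ \citep{rr97}. Under separation the block Gibbs sampler behaves as follows.

\begin{corollary}\label{cor}
Assume the conditions of Theorem~\ref{thm:rate}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\kappa>2$, a CLT holds from every starting value for all $h\in L^s(\Pi)$ with $s>2\kappa/(\kappa-2)$.
\item Let $h=1_B$, where $\Pi(B)>0$ and $W\eta$ is bounded on $B$. The stationary autocovariance of $h$ at lag $m$ has exact order $m^{-\kappa/2}(\log m)^{\ell-1}$. In particular, if $\kappa\le2$, then $m\Var(\bar h_m)\to\infty$ for the stationary chain.
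\end{enumerate}
\end{corollary}

Both results are proved in Appendix~\ref{app:rate}.

\section{Discussion}\label{sec:disc}

For every design, response vector and choice of hyperparameters, Theorems~\ref{thm:px} and~\ref{thm:bg} decide whether each of the algorithms in section~\ref{sec:alg} is geometrically ergodic. They give a reason to use the Haar step by default. It costs one gamma draw, and it makes propriety the only condition that has to be checked.

The results concern a fixed data set. They do not describe how the spectral gaps depend on $n$, $p$ and $q$, and the lower bound on the gap that our proof provides is far too small for numerical use. Useful quantitative bounds remain to be found. Another open case is that of correlated random effects with an unknown covariance matrix, where the polyhedral structure used here is absent.

\appendix
\section*{Appendices}
\setcounter{subsection}{0}
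\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proof of Proposition~\ref{prop}}\label{app:prop}

We use the bound of \citet{hof}. For each matrix $A$ there is a constant $C$ such that, for every $b$ for which $\{\zeta:A\zeta\le b\}$ is nonempty, any point $x$ is within distance $C\|(Ax-b)_+\|$ of that set.

\begin{proof}
Write the right side of \eqref{eq:post} as $L(\eta)\varpi(\eta)$, where $L=\prod_i\Phi(w_i^T\eta)$. If (P1) fails for some $j$, then $\varpi$ is not locally integrable at $u_j=0$. If (P2) fails, then $L\varpi$ is positive and nondecreasing in the direction of a nonzero vector of $\cC_\emptyset$. In both cases the posterior is improper. Assume (P1) and (P2) from now on.

\medskip\noindent\emph{Step 1: reduction to polyhedra.} For real $R$, put
\[
\bar\varpi(\eta)=\prod_j\max(1,\|u_j\|_\infty)^{-\alpha_j},\qquad
E(k,R)=\{\eta:W\eta\ge-k1_n,\ \|W\eta\|\ge R\},
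\]
and $N(R)=\int_{E(1,R)}\bar\varpi$. Let $U=[-1,1]^{p+q}$ and $c_1=\max_{\xi\in U}\|W\xi\|$. By (P1), $\int_{\eta+U}\varpi\asymp\bar\varpi(\eta)$ uniformly in $\eta$. Averaging over translates of $U$ gives
\[
c\int_{E(k-c_1,R+c_1)}\bar\varpi\le\int_{E(k,R)}\varpi\le C\int_{E(k+c_1,R-c_1)}\bar\varpi .
\]
For $k\ge1$ we have $\bar\varpi(k\eta)\le\bar\varpi(\eta)$, so $\int_{E(k,R)}\bar\varpi\le k^{p+q}N(R/k)$. Also,
\[
c\,1\{W\eta\ge-(1+c_1)1_n\}\le L(\eta)\le2\sum_{k=1}^\infty\Phi(1-k)\,1\{W\eta\ge-k1_n\}.
\]
Combining these bounds,
\begin{equation}\label{eq:sand}
cN(R+c_1)\le\int_{\|W\eta\|\ge R}L\varpi\le C\sum_{k=1}^\infty\Phi(1-k)(k+c_1)^{p+q}N\Big(\frac{R-c_1}{k+c_1}\Big).
\end{equation}
Taking $R=-c_1$ shows that the posterior is proper if and only if $N(0)<\infty$. For $t\in[0,\infty)^r$ let $P(t)=\{\eta:W\eta\ge-1_n,\ \|u_j\|_\infty\le e^{t_j}\text{ for all }j\}$. By Fubini's theorem,
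\begin{equation}\label{eq:N}
N(R)=\Big(\prod_j\alpha_j\Big)\int_{[0,\infty)^r}e^{-\sum_j\alpha_jt_j}\vol\{\eta\in P(t):\|W\eta\|\ge R\}\,dt.
\end{equation}

\medskip\noindent\emph{Step 2: the volume.} Split the domain in \eqref{eq:N} according to the order of the $t_j$. After relabeling, consider $t_1\ge\dots\ge t_r\ge t_{r+1}:=0$. For $0\le k\le r$ let $S_k=\{1,\dots,k\}$, let $E_k$ be the span of $\cC_{S_k}$, and let $d_k=\dim E_k$. Then $E_0=\{0\}$. Put $E_{r+1}=\R^{p+q}$ and
\[
V(t)=\exp\Big\{\sum_{k=1}^r(d_k-d_{k-1})t_k\Big\}.
\]
If (O) fails, let $k_0\ge1$ be the first index for which $S_{k_0}$ is separating.

A point $\eta\in P(t)$ violates each inequality defining $\cC_{S_{k-1}}$ by at most $e^{t_k}$. By Hoffman's bound it is within $Ce^{t_k}$ of $E_{k-1}$, for $1\le k\le r+1$. Its component in $E_k\cap E_{k-1}^\perp$ therefore has norm at most $Ce^{t_k}$, which gives $\vol P(t)\le CV(t)$. If (O) fails, then $W$ vanishes on $E_{k_0-1}$, so $\|W\eta\|\le Ce^{t_{k_0}}$ on $P(t)$.

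For a lower bound, build a basis $\{\zeta_i\}$ of $\R^{p+q}$ in stages. At stage $k\le r$, add vectors of $\cC_{S_k}$ to obtain a basis of $E_k$. At stage $r+1$, complete the basis arbitrarily. Let $k(i)$ be the stage of $\zeta_i$, and consider the parallelepiped
\[
\Big\{\sum_i\theta_i\zeta_i:\ \epsilon e^{t_{k(i)}}\le\theta_i\le2\epsilon e^{t_{k(i)}}\Big\}.
\]
Only vectors of stage $r+1$ can contribute negatively to $W\eta$, and only vectors of stage at least $j$ contribute to $u_j$. So for a small $\epsilon$ not depending on $t$, the parallelepiped lies in $P(t)$. Its volume is $cV(t)$. If (O) fails, some $\zeta_i$ of stage $k_0$ has $W\zeta_i\ge0$ and $W\zeta_i\ne0$, and hence $\|W\eta\|\ge ce^{t_{k_0}}-1$ on the parallelepiped.

\medskip\noindent\emph{Step 3: integration.} In the variables $s_k=t_k-t_{k+1}\ge0$,
\[
e^{-\sum_j\alpha_jt_j}V(t)=\exp\Big\{-\sum_{k=1}^r\Delta(S_k)s_k\Big\}.
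\]
Every nonempty set occurs as an $S_k$ for some ordering. Thus $N(0)<\infty$ if and only if (P3) holds.

Now suppose that (P3) holds and (O) fails. For large $R$, Step~2 bounds the contribution of the given ordering to $N(R)$ above and below by constant multiples of
\[
\Pr\Big(\sum_{k\ge k_0}s_k\ge\log R\mp C\Big),
\]
where the $s_k$ are now independent exponential variables with rates $\Delta(S_k)$. Suppose that the least rate in this sum is $\kappa'$ and that it occurs $\ell'$ times. The sum is then a $\mathrm{Gamma}(\ell',\kappa')$ variable plus an independent nonnegative variable with an exponential moment of order greater than $\kappa'$. So both probabilities have order $R^{-\kappa'}(\log R)^{\ell'-1}$.

The sets $S_k$ with $k\ge k_0$ are exactly the separating sets among $S_1,\dots,S_r$, and every chain of sets is contained in the chain of some ordering. Summing over the orderings gives $N(R)\asymp\psi(R)$. Finally,
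\begin{equation}\label{eq:double}
\psi(R/s)\le s^\kappa\psi(R)\qquad(s\ge1),
\end{equation}
so \eqref{eq:sand} transfers this estimate to the posterior tail.
\end{proof}

\subsection{Three lemmas}

The \emph{common mass} of two probability measures is the total mass of their minimum. The first lemma combines the path method for Poincar\'e inequalities \citep{ds} with the familiar use of nearby conditional distributions in conductance bounds \citep{lov}.

\begin{lemma}\label{lem:path}
Let $\omega$ be a latent variable, with a conditional distribution specified for each $\eta\in\X$. Let $\X_0\subset\X$ be a Borel set, and let $T_0,\dots,T_N:\X\setminus\X_0\to\X$ be measurable maps, with $T_0$ the identity. Suppose that there are $A<\infty$ and $\epsilon>0$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Pi(\eta\notin\X_0,\ T_l\eta\in B)\le A\,\Pi(B)$ for all $l$ and all Borel sets $B$. For $l=N$ this holds with $1/4$ in place of $A$.
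\item The conditional distributions of $\omega$ at any two points of $\X_0$ have common mass at least $\epsilon$. So do those at $T_{l-1}\eta$ and $T_l\eta$, for $\eta\notin\X_0$ and $1\le l\le N$.
\end{enumerate}
Then $\gap(\omega)>0$.
\end{lemma}

\begin{proof}
Let $h(\omega)$ be bounded, and put $f(\eta)=E(h\mid\eta)$ and $\sigma^2(\eta)=\Var(h\mid\eta)$. By (i), $\Pi(\X_0)\ge3/4$, so after subtracting a constant we may assume $\int_{\X_0}f\,d\Pi=0$. For a pair $\eta,\eta'$ as in (ii), integrate the inequality
\[
\{f(\eta)-f(\eta')\}^2\le2\{h-f(\eta)\}^2+2\{h-f(\eta')\}^2
\]
against the minimum of the two conditional distributions. This gives
\[
\{f(\eta)-f(\eta')\}^2\le(2/\epsilon)\{\sigma^2(\eta)+\sigma^2(\eta')\}.
\]
Integrating over $\X_0\times\X_0$, we get $\int_{\X_0}f^2\,d\Pi\le(2/\epsilon)E\sigma^2$. On the complement, the Cauchy--Schwarz inequality and (i) give
\begin{align*}
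\int_{\X\setminus\X_0}f^2\,d\Pi
&\le2\int_{\X\setminus\X_0}(f\circ T_N)^2\,d\Pi+2N\sum_{l=1}^N\int_{\X\setminus\X_0}(f\circ T_l-f\circ T_{l-1})^2\,d\Pi\\
&\le\frac12\int f^2\,d\Pi+\frac{8N^2A}{\epsilon}E\sigma^2 .
\end{align*}
Hence $\Var f\le A'E\sigma^2$ with $A'=(4+16N^2A)/\epsilon$. Since $\Var h=\Var f+E\sigma^2$, we obtain $\Var f\le\{A'/(1+A')\}\Var h$. Bounded functions are dense in $L^2$, so the squared maximal correlation of $\eta$ and $\omega$ is at most $A'/(1+A')<1$.
\end{proof}

\begin{lemma}\label{lem:mass}
Fix $\lambda_0\in(0,1]$ and $B\ge1$. There is $\epsilon>0$ with the following property. Suppose that $\eta,\eta'\in\X$ satisfy
\begin{equation}\label{eq:near}
\|W\eta'-\lambda_0W\eta\|_\infty\le B,\qquad B^{-1}\le\rho_j(\eta')/\rho_j(\eta)\le B\quad\text{for all }j.
\end{equation}
Then the distribution of $(v,\tau)$ given $\eta$ and the distribution of $(v/\lambda_0,\tau)$ given $\eta'$ have common mass at least $\epsilon$.
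\end{lemma}

\begin{proof}
Both are product measures, so we may treat one coordinate at a time. For $\tau_j$, the two distributions are gamma with the same shape, and the ratio of their rates lies in $[B^{-2},B^2]$. Their common mass is therefore bounded below.

For $v_i$, put $x=w_i^T\eta$ and $x'=w_i^T\eta'$. The two densities at $t>0$ are
\[
\frac{\phi(t-x)}{\Phi(x)}\qquad\text{and}\qquad\frac{\lambda_0\phi(\lambda_0t-x')}{\Phi(x')}.
\]
If $x\ge0$, both are at least $\lambda_0\phi(B+1)$ on $(x,x+1)$. If $x<0$, then $x'\le B$ and $1+|x'|\asymp1+|x|$. Write the second density as
\[
\lambda_0\frac{\phi(x')}{\Phi(x')}\exp(\lambda_0x't-\lambda_0^2t^2/2).
\]
By Mills' inequality, $\phi(x')/\Phi(x')\ge c(1+|x'|)$ for $x'\le B$. So this density is at least $c(1+|x|)$ for $0<t<(1+|x|)^{-1}$. The first density is the special case $\lambda_0=1$, $x'=x$, and obeys the same bound.
\end{proof}

We will repeatedly use the following fact about $\varepsilon=v-(W\eta)_+$:
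\begin{equation}\label{eq:eps}
\sup_{\eta\in\X}E(\|\varepsilon\|^s\mid\eta)<\infty\qquad\text{for every }s>0.
\end{equation}
Indeed, if $w_i^T\eta\ge0$, then $\varepsilon_i$ has density at most $2\phi$. If $w_i^T\eta<0$, then $\varepsilon_i=v_i$ is positive and stochastically smaller than a half-normal variable.

The last lemma allows us to pass from stationary estimates to any starting value without losing a logarithmic factor.

\begin{lemma}\label{lem:dens}
Suppose that the posterior is proper. For every $\eta\in\X$, the ratio $k(\eta'\mid\eta)/\pi(\eta')$ is bounded in $\eta'\in\X$.
\end{lemma}

\begin{proof}
By reversibility the ratio equals $k(\eta\mid\eta')/\pi(\eta)$. We must therefore bound $E\,\pi(\eta\mid v,\tau)$, where $(v,\tau)$ is drawn given $\eta'$. In this proof, constants may depend on $\eta$ but not on $\eta'$. Put
\[
x=(W\eta')_+,\qquad\bar\tau=1+\max_j\tau_j,\qquad
G=1+\|v-x\|+\sum_j\tau_j\rho_j(\eta')^2 .
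\]
Since $\tau_j\rho_j(\eta')^2\sim\chi^2_{\alpha_j}$, \eqref{eq:eps} shows that each moment of $G$ is bounded uniformly in $\eta'$. Let $Q=(\Sigma\eta-W^Tv)^T\Sigma^{-1}(\Sigma\eta-W^Tv)$. As $\Sigma\preceq C\bar\tau I$,
\[
\pi(\eta\mid v,\tau)\le C\bar\tau^{(p+q)/2}e^{-Q/2}.
\]
It suffices to show that $\bar\tau\le C(Q+G)$, for then the right side is at most $CG^{(p+q)/2}$.

Put $H=\{\bar\tau(Q+G)\}^{1/2}+G\ge1$ and $\xi=W^Tx-D\eta$. From
\[
\xi=(W^Tv-\Sigma\eta)+W^TW\eta-W^T(v-x)
\]
we get $\|\xi\|\le CH$. Consider the following system in $\zeta\in\R^{p+q}$:
\[
w_i^T\zeta=x_i\ \text{ whenever }x_i>0,\qquad|\zeta_l|\le|\eta'_l|\ \text{ for every coordinate }l.
\]
It has the solution $\eta'$. Only finitely many coefficient matrices can occur, so Hoffman's bound, applied at the origin, provides a solution with $\|\zeta\|\le C\|x\|$. Using $\tau_j\|u_j'\|\le(\bar\tau G)^{1/2}$, we find
\[
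\|x\|^2=\zeta^TW^Tx=\zeta^TD\eta+\zeta^T\xi
\le\sum_j\tau_j\|u_j'\|\|u_j\|+CH\|x\|\le CH(1+\|x\|).
\]
Thus $\|x\|\le CH$, and so $\|D\eta\|=\|W^Tx-\xi\|\le CH$. If $b_j=0$, then $u_j\ne0$ and $\tau_j\le\|D\eta\|/\|u_j\|$. If $b_j>0$, then $\tau_j\le G/(2b_j)$. Hence $\bar\tau\le CH$, which implies $\bar\tau\le C(Q+G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:px}}\label{app:px}

\begin{proof}
In Steps 1--4 the working prior is uniform on $\{\lambda_0,1\}$, where $0<\lambda_0<1$, and $\omega=(gv,\tau)$.

\medskip\noindent\emph{Step 1: constants.} Let $\delta$ be the least of the numbers $\Delta(S)$ with $S\ne\emptyset$ and the numbers $-2a_j$ with $b_j=0$. By Proposition~\ref{prop}, $\delta>0$. Put $c_0=2^{-n-\sum_j\alpha_j}$, and choose $N$ so large that $\lambda=\lambda_0^N$ satisfies
\[
\lambda\le1/3,\qquad(2^{n+r}+r)\lambda^\delta/c_0\le1/4 .
\]
We will construct $\X_0$, maps $T_0,\dots,T_N$, and a Borel partition of $\X\setminus\X_0$ into at most $2^{n+r}+r$ pieces. On each piece, every $T_l$ will be the restriction of an invertible linear map, and the ratio $\Lambda_l(\eta)=|\det T_l|\,\pi(T_l\eta)/\pi(\eta)$ will satisfy
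\begin{equation}\label{eq:gain}
\Lambda_l\ge2^{-n}\lambda^{p+q}\quad(0\le l\le N),\qquad\Lambda_N\ge c_0\lambda^{-\delta}.
\end{equation}
Changing variables on each piece and summing over the pieces then gives condition (i) of Lemma~\ref{lem:path}.

\medskip\noindent\emph{Step 2: remote states.} List the $n+r$ seminorms $|w_i^T\eta|$ and $\|u_j\|$ as $|\eta|_1,\dots,|\eta|_{n+r}$. By (P2) their maximum is a norm. For $I\subseteq\{1,\dots,n+r\}$, let $P_I$ be the orthogonal projection onto
\[
F_I=\{\eta:|\eta|_k=0\text{ for all }k\in I\}.
\]
Since $\max_{k\in I}|\cdot|_k$ is a norm on $F_I^\perp$, there is $H\ge1$ such that
\[
|\eta-P_I\eta|_{k'}\le H\max_{k\in I}|\eta|_k\qquad\text{for all }\eta,\ I\text{ and }k',
\]
where an empty maximum is zero. Choose $R_0\ge1+\max_j\sqrt{2b_j}$ so large that
\begin{equation}\label{eq:R0}
\Phi(x/2)/\Phi(x)\ge\lambda^{-p-q-\delta}\qquad\text{for }x\le-R_0 .
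\end{equation}
Define $R_{s+1}=2HR_s/\lambda$ for $s\ge0$, and let $\mathsf B$ be the compact set $\{\eta:\max_k|\eta|_k\le R_{n+r}\}$.

Let $\eta\in\X\setminus\mathsf B$. At most $n+r-1$ of the values $|\eta|_k$ lie in $(R_0,R_{n+r}]$. So one of the intervals $(R_s,R_{s+1}]$, $0\le s<n+r$, contains none of them. Take the first such $s$, and put $I=\{k:|\eta|_k\le R_s\}$. The set $I$ labels the piece containing $\eta$. Call a linear predictor $w_i^T\eta$ or a block $u_j$ \emph{small} if its index is in $I$, and \emph{large} otherwise. With $\xi=\eta-P_I\eta$, define
\[
T_l\eta=\lambda_0^lP_I\eta+\xi=\lambda_0^l\eta+(1-\lambda_0^l)\xi .
\]
The determinant of this map is $\lambda_0^{l\dim F_I}$, and it leaves the small predictors and blocks unchanged. For $k\notin I$ we have $|\xi|_k\le HR_s\le\lambda|\eta|_k/2$, and hence
\begin{equation}\label{eq:shrink}
\tfrac12\lambda|\eta|_k\le|T_l\eta|_k\le|\eta|_k,\qquad|T_N\eta|_k\le\tfrac32\lambda|\eta|_k .
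\end{equation}
In particular $T_l\eta\in\X$. Moreover, each large predictor has the same strict sign at $\eta$, $T_l\eta$ and $P_I\eta$.

Now compare the factors of \eqref{eq:post} at $T_l\eta$ and at $\eta$. A large positive predictor contributes a ratio of at least $1/2$. Every other predictor, and every factor $\rho_j^{-\alpha_j}$, contributes at least $1$. This proves the first bound in \eqref{eq:gain}. For the second bound there are two cases.

\textbf{Case 1}: some large predictor is negative. By \eqref{eq:shrink}, $T_N$ at least halves its absolute value. By \eqref{eq:R0} it contributes at least $\lambda^{-p-q-\delta}$. Thus $\Lambda_N\ge2^{-n}\lambda^{-\delta}$.

\textbf{Case 2}: no large predictor is negative. Let $S$ be the set of $j$ for which $u_j$ is large. On $F_I$, the small predictors and the blocks outside $S$ vanish, and at $P_I\eta$ all other predictors are strictly positive. So a neighborhood of $P_I\eta$ in $F_I$ lies in $\cC_S$, which gives
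\[
\dim F_I\le\dim\cC_S .
\]
Some index lies outside $I$, so $P_I\eta\ne0$, and (P2) implies $S\ne\emptyset$. For $j\in S$ we have $\sqrt{2b_j}\le R_0\le\lambda\|u_j\|/2$. Together with \eqref{eq:shrink}, this gives $\rho_j(T_N\eta)\le2\lambda\rho_j(\eta)$. Therefore
\[
\Lambda_N\ge2^{-n}(2\lambda)^{-\sum_{j\in S}\alpha_j}\lambda^{\dim\cC_S}\ge c_0\lambda^{-\Delta(S)}\ge c_0\lambda^{-\delta}.
\]

\medskip\noindent\emph{Step 3: states near a singularity of the prior.} The function $L(\eta)=\prod_i\Phi(w_i^T\eta)$ is positive and continuous. Choose $\theta>0$ so that $L(\eta')\ge L(\eta)/2$ whenever $\eta\in\mathsf B$ and $\|\eta'-\eta\|\le\theta/\lambda$. Put
\[
\X_0=\{\eta\in\mathsf B:\|u_j\|\ge\theta\text{ for every }j\text{ with }b_j=0\}.
\]
For $\eta\in(\X\cap\mathsf B)\setminus\X_0$, let $j$ be the first index with $b_j=0$ and $\|u_j\|<\theta$. This index labels the piece. Let $T_l$ multiply $u_j$ by $\lambda_0^{-l}$ and leave the other coordinates unchanged. Then
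\[
\Lambda_l\ge\tfrac12\lambda_0^{l(\alpha_j-q_j)}=\tfrac12\lambda_0^{2a_jl},
\]
and \eqref{eq:gain} follows from $-2a_j\ge\delta$.

\medskip\noindent\emph{Step 4: common mass.} All pairs in condition (ii) of Lemma~\ref{lem:path} satisfy \eqref{eq:near} with one constant $B$. For the maps of Step~2, the vector $T_l\eta-\lambda_0T_{l-1}\eta=(1-\lambda_0)\xi$ has all its seminorms at most $HR_{n+r}$. By \eqref{eq:shrink}, the ratios $\rho_j(T_l\eta)/\rho_j(T_{l-1}\eta)$ lie in $[\lambda/2,2/\lambda]$. For the maps of Step~3, all points involved lie in a bounded set, and these ratios are $1$ or $1/\lambda_0$. Finally, $\X_0$ is a compact subset of $\X$.

For such a pair $(\eta,\eta')$, the distribution of $\omega$ given $\eta$ dominates one half of the distribution of $(\lambda_0v,\tau)$ given $\eta$. The distribution of $\omega$ given $\eta'$ dominates one half of that of $(v,\tau)$ given $\eta'$. Lemma~\ref{lem:mass} thus gives condition (ii), and Lemma~\ref{lem:path} shows that $\gap(gv,\tau)>0$.

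\medskip\noindent\emph{Step 5: general working priors.} Let $\gamma(g_1,g_2)$ be the gap for the working prior $(\delta_{g_1}+\delta_{g_2})/2$. It is measurable, since the infimum defining it can be taken over a countable dense set of functions. Multiplying $g$ by a constant does not change the gap, so $\gamma(g_1,g_2)>0$ whenever $g_1\ne g_2$.

Given $\nu$, let $g_1,g_2$ be independent draws from $\nu$, and let $g$ be one of them, chosen by a fair coin. Then $g\sim\nu$, and
\[
E\Var(f\mid gv,\tau)\ge E\Var(f\mid gv,\tau,g_1,g_2)\ge E\{\gamma(g_1,g_2)\}\Var f .
\]
If $\nu$ is not a point mass, then $E\gamma(g_1,g_2)>0$. By \eqref{eq:order}, the Haar algorithm also has a positive gap, and
\begin{equation}\label{eq:gaptau}
\gap(\tau)>0 .
\end{equation}

\medskip\noindent\emph{Step 6: every starting value.} Fix $\eta\in\X$. The first draw of $(v,\tau)$ has density $\pi(\eta\mid v,\tau)/\pi(\eta)$ with respect to the posterior of $(v,\tau)$. The squared $L^2$ norm of this density is $k(\eta\mid\eta)/\pi(\eta)$, which is finite by Lemma~\ref{lem:dens}. The rest of the iteration is a Markov kernel that carries the posterior of $(v,\tau)$ to $\Pi$, and by Jensen's inequality it does not increase this norm. So for any algorithm of section~\ref{sec:alg}, with transition function $P$ and latent variable $\omega$,
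\begin{equation}\label{eq:tv}
\|P^m(\eta,\cdot)-\Pi\|_{\rm TV}\le\{k(\eta\mid\eta)/\pi(\eta)\}^{1/2}\{1-\gap(\omega)\}^{m-1}.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bg}}\label{app:bg}

We need two facts about a random vector $V$ with a log-concave density. There is a universal constant $C_0$ such that, for all smooth functions $F$,
\begin{equation}\label{eq:lc}
\Var F(V)\le C_0\,E\|V\|^2\,E\|\nabla F(V)\|^2,\qquad E\|V\|^4\le C_0(E\|V\|^2)^2 .
\end{equation}
The first is the Poincar\'e inequality of \citet{kls} and \citet{bob}. The second follows from the lemma of \citet{bor}. Poincar\'e inequalities were applied to Gaussian augmentation by \citet{ccsw}. Comparison of a sampler with an ideal one through conditional gaps is also a standard device; see \citet{qjw}.

\begin{proof}
Assume that the posterior is proper. Write
\[
\cE(f)=\langle f,(I-K)f\rangle=E\Var(f\mid v,\tau),\qquad s(\tau)^2=E(\|v\|^2\mid\tau),
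\]
where the inner product is that of $L^2(\Pi)$. Fix a bounded $f$ and a value of $\tau$, and let $F(v)=E(f\mid v,\tau)$. Differentiation gives $\nabla F=\Cov(f,W\eta\mid v,\tau)$. The conditional covariance matrix of $W\eta$ is $I-M\preceq I$, so $\|\nabla F\|^2\le\Var(f\mid v,\tau)$. The density $\pi(v\mid\tau)$ is log-concave. By \eqref{eq:lc} and the law of total variance,
\[
\Var(f\mid\tau)\le\{1+C_0s(\tau)^2\}\,E\{\Var(f\mid v,\tau)\mid\tau\}.
\]
We use this where $s(\tau)\le R$, and the bound $\Var(f\mid\tau)\le\|f\|_\infty^2$ elsewhere. For every $R>0$ we obtain
\begin{equation}\label{eq:wpi}
\gap(\tau)\Var f\le(1+C_0R^2)\cE(f)+\|f\|_\infty^2\Pr\{s(\tau)>R\}.
\end{equation}
So far we have not used (O).

Suppose now that (O) holds. By \eqref{eq:M}, for $v\ge0$,
\[
v^TMv\ge\frac{(e^Tv)^2}{\|e\|^2}\ge\frac{\min_ie_i^2}{\|e\|^2}\|v\|^2 .
\]
The orthant is a cone, so polar coordinates show that $v^TMv\sim\chi_n^2$ given $\tau$. Hence $s(\tau)^2\le n\|e\|^2/\min_ie_i^2$ for all $\tau$. By \eqref{eq:gaptau} and \eqref{eq:wpi},
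\[
\gap(v,\tau)\ge\frac{\gap(\tau)}{1+C_0n\|e\|^2/\min_ie_i^2}>0,
\]
and \eqref{eq:tv} gives geometric ergodicity.

If (O) fails, the lower bound in Theorem~\ref{thm:rate}, proved below, rules out geometric ergodicity. The equivalence with (1)--(3) follows from Proposition~\ref{prop} and \eqref{eq:DeltaO}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:rate} and Corollary~\ref{cor}}\label{app:rate}

Inequality \eqref{eq:wpi} is a weak Poincar\'e inequality in the sense of \citet{rw} and \citet{alpw}. We include the short iteration that converts it into a rate.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\psi_m=\psi(\sqrt m)$ and $O_R=\{\eta:\|W\eta\|\ge R\}$. Note that $\psi(sR)\asymp\psi(R)$ for each fixed $s>0$. Proposition~\ref{prop} and \eqref{eq:eps} show that, under the posterior,
\begin{equation}\label{eq:vtail}
\Pr(\|v\|\ge R)\le\Pi(O_{R/2})+\Pr(\|\varepsilon\|\ge R/2)\le C\psi(R).
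\end{equation}
Fix the starting value $\eta$, and let $h_\eta$ be the density of $K(\eta,\cdot)$ with respect to $\Pi$. It is bounded by Lemma~\ref{lem:dens}.

\medskip\noindent\emph{Upper bound.} The second inequality in \eqref{eq:lc} and the Paley--Zygmund inequality give $\Pr\{\|v\|\ge s(\tau)/2\mid\tau\}\ge c$. With \eqref{eq:vtail}, this shows that $\Pr\{s(\tau)>R\}\le C\psi(R)$.

Let $|f|\le1$ and $V_m=\Var(K^mf)$. Since the spectrum of $K$ lies in $[0,1]$, we have $\cE(K^mf)\le V_m-V_{m+1}$. Apply \eqref{eq:wpi} to $K^mf$ and use \eqref{eq:gaptau}. There is $C_1\ge1$ such that
\[
V_m\le C_1R^2(V_m-V_{m+1})+C_1\psi(R)\qquad(R\ge1).
\]
Iterating this inequality $m$ times with $R$ fixed gives
\[
V_{2m}\le e^{-m/(C_1R^2)}V_m+C_1\psi(R).
\]
Take $R=\theta\sqrt m$, with $\theta\in(0,1)$ so small that $2^{\kappa/2}e^{-1/(C_1\theta^2)}\le1/2$. By \eqref{eq:double},
\[
V_{2m}/\psi_{2m}\le\tfrac12V_m/\psi_m+C\qquad(m\ge\theta^{-2}).
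\]
So $V_m/\psi_m$ is bounded along powers of two. Since $V_m\le1$ is nonincreasing, we conclude that
\begin{equation}\label{eq:decay}
\Var(K^mf)\le C\|f\|_\infty^2\psi_m\qquad\text{for all bounded }f\text{ and all }m\ge0.
\end{equation}
For any Borel set $B$, self-adjointness and \eqref{eq:decay} give
\[
|K^{2m+1}(\eta,B)-\Pi(B)|=|\Cov(K^mh_\eta,K^m1_B)|\le C\|h_\eta\|_\infty\psi_m .
\]
The total variation distance is nonincreasing in time, so the upper bound follows.

\medskip\noindent\emph{Lower bound.} Let $\eta_0,\eta_1,\dots$ be the stationary chain. For $R\ge1$, let $f(\cdot)=\min\{1,(\|W\cdot\|/R-1)_+\}$. Given the intermediate pair $(v,\tau)$, we can write $W\eta_i=(I-M)v+G_i$ for $i=0,1$, where $G_0$ and $G_1$ are independent $N(0,I-M)$ vectors. By symmetry in $\eta_0$ and $\eta_1$, and since $\|(I-M)v\|\le\|v\|$,
\begin{align*}
\cE(f)&=\tfrac12E\{f(\eta_0)-f(\eta_1)\}^2\le R^{-2}E\big[\|G_0-G_1\|^2\,1\{\eta_0\in O_R\}\big]\\
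&\le R^{-2}\Big(2n\Pr(\|v\|\ge R/2)+E\big[\|G_0-G_1\|^2\,1\{\|G_0\|\ge R/2\}\big]\Big)\\
&\le CR^{-2}\psi(R).
\end{align*}
The last step uses \eqref{eq:vtail} and the Gaussian tails of $G_0$ and $G_1$. Because $1-t^m\le m(1-t)$ on $[0,1]$,
\begin{equation}\label{eq:escape}
\Pr(\eta_0\notin O_R,\ \eta_m\in O_{2R})\le E\{f(\eta_0)-f(\eta_m)\}^2\le2m\cE(f)\le CmR^{-2}\psi(R).
\end{equation}
For the chain started at $\eta$, it follows that
\[
K^{m+1}(\eta,O_{2R})\le K(\eta,O_R)+C\|h_\eta\|_\infty mR^{-2}\psi(R).
\]
By \eqref{eq:eps} and the same Gaussian representation, the linear predictor after one step from $\eta$ has moments of all orders. So $K(\eta,O_R)=o(\psi(R))$ as $R\to\infty$. On the other hand, $\Pi(O_{2R})\ge c\psi(R)$ by Proposition~\ref{prop}. Take $R=A\sqrt m$ with a sufficiently large constant $A$. Then, for all large $m$,
\[
\Pi(O_{2R})-K^{m+1}(\eta,O_{2R})\ge\tfrac12c\,\psi(A\sqrt m)\ge c_\eta\psi_m .
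\]
Monotonicity of the distance covers the remaining values of $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The autocovariances $\Cov(h,K^mh)$ are nonnegative and nonincreasing in $m$, and the one at lag $2m$ equals $\Var(K^mh)$.

(a) The operator $h\mapsto K^mh-\int h\,d\Pi$ has norm at most $1$ on $L^2(\Pi)$. By \eqref{eq:decay}, its norm from $L^\infty(\Pi)$ to $L^2(\Pi)$ is at most $C\psi_m^{1/2}$. Riesz--Thorin interpolation gives $\Var(K^mh)\le C\|h\|_s^2\,\psi_m^{1-2/s}$, which is summable when $s>2\kappa/(\kappa-2)$. A stationary, ergodic and reversible chain satisfies the CLT for any function with summable autocovariances \citep{kv}. Our chain has a strictly positive transition density and is Harris ergodic, so the CLT extends to every starting value \citep[Proposition~17.1.6]{mt}.

(b) The upper bound is \eqref{eq:decay}. For the lower bound take $R=A\sqrt m$ with $A$ large, so that $B\cap O_R=\emptyset$. By \eqref{eq:escape}, for $A$ large enough,
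\[
\int_{O_{2R}}\{\Pi(B)-K^m1_B\}\,d\Pi\ge\Pi(B)\Pi(O_{2R})-CA^{-2}\psi(R)\ge\tfrac12\Pi(B)\Pi(O_{2R}).
\]
The Cauchy--Schwarz inequality now gives $\Var(K^m1_B)\ge\Pi(B)^2\Pi(O_{2R})/4\ge c\psi_m$. If $\kappa\le2$, then $\sum_m\psi_m=\infty$, and therefore $m\Var(\bar h_m)\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Abrahamsen and Hobert(2017)]{ah} Abrahamsen, T. and Hobert, J.~P. (2017). Convergence analysis of block Gibbs samplers for Bayesian linear mixed models with $p>N$. \emph{Bernoulli}, 23:459--478.

\bibitem[Albert and Chib(1993)]{ac} Albert, J.~H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \emph{J. Amer. Statist. Assoc.}, 88:669--679.

\bibitem[Andrieu et~al.(2022)]{alpw} Andrieu, C., Lee, A., Power, S., and Wang, A.~Q. (2022). Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC. \emph{Ann. Statist.}, 50:3592--3618.

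\bibitem[Ascolani and Zanella(2026)]{az} Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.}, 27. arXiv:2505.14343.

\bibitem[Bobkov(1999)]{bob} Bobkov, S.~G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.}, 27:1903--1921.

\bibitem[Borell(1974)]{bor} Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252.

\bibitem[Chakraborty and Khare(2017)]{ck} Chakraborty, S. and Khare, K. (2017). Convergence properties of Gibbs samplers for Bayesian probit regression with proper priors. \emph{Electron. J. Stat.}, 11:177--210.

\bibitem[Chen et~al.(2002)]{csx} Chen, M.-H., Shao, Q.-M., and Xu, D. (2002). Necessary and sufficient conditions on the propriety of posterior distributions for generalized linear mixed models. \emph{Sankhy\=a A}, 64:57--85.

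\bibitem[Chen et~al.(2022)]{ccsw} Chen, Y., Chewi, S., Salim, A., and Wibisono, A. (2022). Improved analysis for a proximal algorithm for sampling. In \emph{Proceedings of the 35th Conference on Learning Theory}.

\bibitem[de~la Cruz and Humeniy(2026)]{dh} de~la Cruz, R. and Humeniy, N. (2026). Geometric ergodicity of Gibbs samplers for linear mixed models with several heavy-tailed random-effect components and unknown tail parameters. arXiv:2611.28413.

\bibitem[Diaconis and Stroock(1991)]{ds} Diaconis, P. and Stroock, D. (1991). Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.}, 1:36--61.

\bibitem[Ghosh et~al.(2018)]{glm} Ghosh, J., Li, Y., and Mitra, R. (2018). On the use of Cauchy prior distributions for Bayesian logistic regression. \emph{Bayesian Anal.}, 13:359--383.

\bibitem[Hobert and Casella(1996)]{hc} Hobert, J.~P. and Casella, G. (1996). The effect of improper priors on Gibbs sampling in hierarchical linear mixed models. \emph{J. Amer. Statist. Assoc.}, 91:1461--1473.

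\bibitem[Hobert and Marchev(2008)]{hm} Hobert, J.~P. and Marchev, D. (2008). A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. \emph{Ann. Statist.}, 36:532--554.

\bibitem[Hoffman(1952)]{hof} Hoffman, A.~J. (1952). On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards}, 49:263--265.

\bibitem[Kannan et~al.(1995)]{kls} Kannan, R., Lov\'asz, L., and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.}, 13:541--559.

\bibitem[Kipnis and Varadhan(1986)]{kv} Kipnis, C. and Varadhan, S.~R.~S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104:1--19.

\bibitem[Liu et~al.(1994)]{lwk} Liu, J.~S., Wong, W.~H., and Kong, A. (1994). Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81:27--40.

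\bibitem[Liu and Wu(1999)]{lw} Liu, J.~S. and Wu, Y.~N. (1999). Parameter expansion for data augmentation. \emph{J. Amer. Statist. Assoc.}, 94:1264--1274.

\bibitem[Lov\'asz(1999)]{lov} Lov\'asz, L. (1999). Hit-and-run mixes fast. \emph{Math. Program.}, 86:443--461.

\bibitem[Meng and van Dyk(1999)]{mv} Meng, X.-L. and van Dyk, D.~A. (1999). Seeking efficient data augmentation schemes via conditional and marginal augmentation. \emph{Biometrika}, 86:301--320.

\bibitem[Meyn and Tweedie(1993)]{mt} Meyn, S.~P. and Tweedie, R.~L. (1993). \emph{Markov Chains and Stochastic Stability}. Springer, London.

\bibitem[Natarajan and McCulloch(1995)]{nm} Natarajan, R. and McCulloch, C.~E. (1995). A note on the existence of the posterior distribution for a class of mixed models for binomial responses. \emph{Biometrika}, 82:639--643.

\bibitem[Papaspiliopoulos and Roberts(2008)]{pr} Papaspiliopoulos, O. and Roberts, G.~O. (2008). Stability of the Gibbs sampler for Bayesian hierarchical models. \emph{Ann. Statist.}, 36:95--117.

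\bibitem[Qin and Hobert(2019)]{qh} Qin, Q. and Hobert, J.~P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{Ann. Statist.}, 47:2320--2347.

\bibitem[Qin et~al.(2023)]{qjw} Qin, Q., Ju, N., and Wang, G. (2023). Spectral gap bounds for reversible hybrid Gibbs chains. arXiv:2312.12782.

\bibitem[Rao and Roy(2021)]{rr21} Rao, Y. and Roy, V. (2021). Block Gibbs samplers for logistic mixed models: convergence properties and a comparison with full Gibbs samplers. arXiv:2101.03849.

\bibitem[Rao and Roy(2023)]{rr23} Rao, Y. and Roy, V. (2023). Necessary and sufficient conditions for posterior propriety for generalized linear mixed models. arXiv:2302.00665.

\bibitem[Roberts and Rosenthal(1997)]{rr97} Roberts, G.~O. and Rosenthal, J.~S. (1997). Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.}, 2:13--25.

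\bibitem[R\"ockner and Wang(2001)]{rw} R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.}, 185:564--603.

\bibitem[Rom\'an and Hobert(2012)]{roh} Rom\'an, J.~C. and Hobert, J.~P. (2012). Convergence analysis of the Gibbs sampler for Bayesian general linear mixed models with improper priors. \emph{Ann. Statist.}, 40:2823--2849.

\bibitem[Roy and Hobert(2007)]{rh} Roy, V. and Hobert, J.~P. (2007). Convergence rates and asymptotic standard errors for Markov chain Monte Carlo algorithms for Bayesian probit regression. \emph{J. R. Stat. Soc. B}, 69:607--623.

\bibitem[Wang and Roy(2018)]{wr} Wang, X. and Roy, V. (2018). Convergence analysis of the block Gibbs sampler for Bayesian probit linear mixed models with improper priors. \emph{Electron. J. Stat.}, 12:4412--4439.

\end{thebibliography}
\end{document}
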